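\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{frontmatter}

\title{Feedback Linearizability and Backstepping Rigidity of Nonlinear Parabolic PDEs in Dimension Two and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The backstepping method has been extended to linear reaction-diffusion equations on balls of any dimension and, by means of Volterra series, to nonlinear equations on an interval. This paper determines whether the two extensions can be combined. On any smooth bounded domain of dimension $n\geq2$, we prove that a boundary-controlled parabolic equation $u_t=F(u,\nabla u,\nabla^2u)$ is locally feedback linearizable if and only if a pointwise substitution $w=\varphi(u)$ already makes it linear. The transformation may be any $C^2$ diffeomorphism of a Sobolev space, and the target may be any linear control system. Nonlinear targets do not rescue backstepping: a Volterra transformation whose integral part gains one derivative cannot change a reaction term $f(x,u)$ at any point where that term is nonlinear, not even by adding damping. We also show that the Navier--Stokes equations and a large class of coupled reaction-diffusion systems are not feedback linearizable. The obstruction is a resonance of three waves near the boundary, which has no scalar counterpart in dimension one. It leaves the second kernel equation without a solution, even among distributions.
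\end{abstract}

\end{frontmatter}

\section{Introduction}

In this paper we give a necessary and sufficient condition for a nonlinear parabolic equation, actuated through the boundary of a domain of dimension $n\geq2$, to become linear after a change of state and a feedback.

Our starting point is the work of Vazquez, Zhang, Qi and Krstic~\cite{radial}, who extended the backstepping design on $n$-balls~\cite{nball} to radially-varying reaction coefficients. Their Volterra transformation replaces a linear reaction term by any prescribed damping. In most reaction-diffusion models, however, the reaction is nonlinear. On an interval, Vazquez and Krstic~\cite{volterra} treated a class of nonlinear plants by using a Volterra series as the transformation, and Krstic~\cite{hyperbolic,truncation} recently carried this program over to hyperbolic equations. The natural goal is a design that is both nonlinear and multi-dimensional. We prove three results about it.

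\begin{itemize}
\item Theorem~\ref{th-lin} characterizes the feedback linearizable equations $u_t=F(u,\nabla u,\nabla^2u)$ for $n\geq2$. They are exactly those that a substitution $w=\varphi(u)$ makes linear, and this can be checked by inspecting $F$. No structure is imposed on the transformation or on the linear target.
\item Theorem~\ref{th-rigid} treats spatially-varying reactions and nonlinear targets. Wherever the reaction of the plant is nonlinear, a Volterra backstepping transformation must leave it unchanged.
\item Theorem~\ref{th-systems} extends the obstruction to coupled reaction-diffusion systems and to the Navier--Stokes equations.
\end{itemize}

For ODEs, feedback linearizability was characterized by Jakubczyk and Respondek~\cite{JR} and by Hunt, Su and Meyer~\cite{HSM}. For boundary-controlled PDEs, the closest results~\cite{volterra,hyperbolic} are one-dimensional and give sufficient conditions; we know of no earlier necessary and sufficient one. The multi-dimensional backstepping designs in~\cite{radial,nball,extension,graph} concern linear plants (see also the survey~\cite{survey}). Boulard and Hayat~\cite{BH} stabilize multi-dimensional nonlinear equations by a linear transformation, treating the nonlinearity as a perturbation. Linearization by point and contact transformations, without control, is classical~\cite{KB}, the standard example being the Cole--Hopf substitution~\cite{hopf}.

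Our method adapts several known ideas. We use the oscillatory solutions of Lax~\cite{lax} to disprove solvability, in the manner of H\"ormander~\cite{hormander} and Ralston~\cite{ralston}. Detecting a nonlinear term by making waves interact is an idea from inverse problems~\cite{KLU,LOSST}, and the algebraic condition that we meet on the way is an analogue of the null condition~\cite{klainerman}. The new observation is that, near a boundary in dimension $n\geq2$, two waves can generate a third one that stays in the domain both before one of them has arrived and after the other has left. No function of the current state can account for such an interaction.

Section~\ref{sec-plant} defines feedback linearizability and derives the kernel equations. Section~\ref{sec-waves} establishes the obstruction. Section~\ref{sec-lin} contains the characterization, which is our main result, and Section~\ref{sec-rigid} the rigidity theorem. Section~\ref{sec-systems} deals with systems, and Section~\ref{sec-conclusion} discusses what is left open.

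\section{$n$-D Nonlinear Parabolic System with Boundary Control}\label{sec-plant}

Throughout, $n\geq2$ and $\Omega\subset\R^n$ is bounded, connected and open, with $C^\infty$ boundary. The norm of $H^s(\Omega)$ is the infimum of the $H^s(\R^n)$ norms of all extensions. We write $\langle v,\psi\rangle=\int v\cdot\bar\psi\,dx$. Real linear and bilinear maps are extended to complex functions by linearity in each argument. Primes on maps between Banach spaces denote Fr\'echet derivatives, and a \emph{smooth state} is an element of $C^\infty(\overline\Omega)$.

Consider the plant
\begin{equation}\label{eq-plant}
u_t=F(u,\nabla u,\nabla^2u)\ \text{ in }\Omega,\qquad u=U\ \text{ on }\partial\Omega,
\end{equation}
with input $U$. The function $F(z,p,r)$ is $C^\infty$ near the origin, $F(0)=0$, and the symmetric matrix $A=F_r(0)$ is positive definite. Fix an integer $s>n/2+2$. The right-hand side of (\ref{eq-plant}) then defines a smooth map $\FF$ from a neighborhood of $0$ in $H^s(\Omega)$ into $H^{s-2}(\Omega)$.

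A control system is described, up to feedback, by its set of admissible pairs of state and velocity. For $\dot w=A_0w+B_0V$ in finite dimension, this is the linear subspace of all pairs $(w,A_0w+B_0V)$. For (\ref{eq-plant}) it consists of the pairs $(u,\FF(u))$ with no boundary condition on $u$, since $U$ is free. The usual definition of feedback linearizability therefore reads as follows.

\begin{defn}\label{def-lin}\rm
The plant (\ref{eq-plant}) is \emph{feedback linearizable} if there are a Banach space $E$, a closed linear subspace $\cB\subset E\times E$, and a $C^2$ diffeomorphism $T$ from a neighborhood $\cU$ of $0$ in $H^s(\Omega)$ onto a neighborhood of $0$ in $E$, with $T(0)=0$, such that for all $u\in\cU$ and $v\in H^s(\Omega)$
\begin{equation}\label{eq-def}
v=\FF(u)\quad\Longleftrightarrow\quad \big(T(u),T'(u)v\big)\in\cB .
\end{equation}
\end{defn}

In a backstepping design, $E$ is a Sobolev space, $\cB$ is the graph of $\Delta-c$ without boundary conditions, and $w=T(u)$ is $u$ minus a series of integrals. The new input is the boundary value of $w$, which the feedback law then sets to zero. Definition~\ref{def-lin} is much more permissive, since $T$ need not be an integral operator and the target need not be a PDE.

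We write $L_u=\FF'(u)$, and call $u$ a \emph{steady state} if $\FF(u)=0$.

\begin{lem}\label{lem-var}
Assume that (\ref{eq-plant}) is feedback linearizable.
\begin{enumerate}
\item[(a)] Let $u_1,u_2\in\cU$ be smooth, and put $S=T'(u_2)^{-1}T'(u_1)$. There is a bounded operator $M$ on $H^s(\Omega)$ such that $L_{u_2}S\psi-SL_{u_1}\psi=M\psi$ for all smooth $\psi$.
\item[(b)] Let $u\in\cU$ be a smooth steady state. There is a bounded bilinear map $Q:H^s(\Omega)\times H^s(\Omega)\to H^s(\Omega)$ such that, for all smooth $\psi_1,\psi_2$,
\begin{equation}\label{eq-kernel}
Q(L_u\psi_1,\psi_2)+Q(\psi_1,L_u\psi_2)-L_uQ(\psi_1,\psi_2)=\FF''(u)(\psi_1,\psi_2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $X=T^{-1}$. For smooth $u\in\cU$, put $w=T(u)$ and $\dot w=T'(u)\FF(u)$. If $\psi$ is smooth, the $C^1$ curve
\[
\varepsilon\mapsto\big(T(u+\varepsilon\psi),\,T'(u+\varepsilon\psi)\FF(u+\varepsilon\psi)\big)
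\]
lies in the closed subspace $\cB$. Hence so does its derivative at $\varepsilon=0$:
\begin{equation}\label{eq-pair}
\big(T'(u)\psi,\ T'(u)L_u\psi+T''(u)(\psi,\FF(u))\big)\in\cB .
\end{equation}
Conversely, if $(y,\dot y)\in\cB$, then $(w+\varepsilon y,\dot w+\varepsilon\dot y)\in\cB$. By (\ref{eq-def}), for small $\varepsilon$,
\begin{equation}\label{eq-back}
\FF(X(w+\varepsilon y))=X'(w+\varepsilon y)(\dot w+\varepsilon\dot y).
\end{equation}
We expand this identity in $H^{s-2}(\Omega)$. The terms of order $\varepsilon$ give
\[
L_uX'(w)y=X'(w)\dot y+X''(w)(y,\dot w).
\]
Using this at $u=u_2$, with $(y,\dot y)$ the pair (\ref{eq-pair}) formed at $u=u_1$, proves (a).

If $u$ is a steady state, then $\dot w=0$, and the right-hand side of (\ref{eq-back}) is $\varepsilon X'(w)\dot y+\varepsilon^2X''(w)(y,\dot y)+o(\varepsilon^2)$. The terms of order $\varepsilon^2$ give
\[
L_uX''(w)(y,y)+\FF''(u)\big(X'(w)y,X'(w)y\big)=2X''(w)(y,\dot y).
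\]
By (\ref{eq-pair}) we may take $y=T'(u)\psi$ and $\dot y=T'(u)L_u\psi$. Polarization yields (b) with $Q(\psi_1,\psi_2)=X''(w)(T'(u)\psi_1,T'(u)\psi_2)$.
\end{proof}

Equation (\ref{eq-kernel}) is the second kernel equation of nonlinear backstepping. For $u_t=\Delta u+u^2$ at $u=0$, it says that the kernel $q(x,y,y')$ of $Q$ is supported in $y,y'\in\overline\Omega$ and satisfies
\begin{equation}\label{eq-model}
(\Delta_y+\Delta_{y'}-\Delta_x)q=2\delta(y-x)\delta(y'-x),\qquad x\in\Omega .
\end{equation}
On the interval $(-1,1)$ this is a wave equation with $x$ as time. Its solution with zero data at $x=0$ is supported in $|y|,|y'|\leq|x|$, as required. We show next that the situation changes when $n\geq2$.

\section{An obstruction in the kernel equations}\label{sec-waves}

Equation (\ref{eq-kernel}) does not involve time, so it can be tested on solutions of a Schr\"odinger equation instead of the heat equation. The advantage is that such solutions can be localized along rays.

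\subsection{Wave packets}

With Section~\ref{sec-systems} in mind, we allow $m$ components. Let
\begin{equation}\label{eq-L}
L=D\Delta+b(x)\cdot\nabla+V(x),\qquad D=\mathrm{diag}(d_1,\dots,d_m)>0,
\end{equation}
where the vector field $b$ and the matrix $V$ are real and smooth. The formal adjoint $L^*$ has the same form. Coefficients given on $\overline\Omega$ are extended smoothly to $\R^n$. In the scalar case, $m=1$ and $D=1$.

\begin{lem}\label{lem-packet}
Let $j\in\{1,\dots,m\}$, $\xi\in\R^n\setminus\{0\}$, $0\leq\beta\in C_c^\infty(\R^n)$ and $N\in\mathbb N$, and put $v=d_j\xi$. There are smooth amplitudes $\beta_l(\sigma,x)$, supported in $x\in\mathrm{supp}\,\beta+\sigma v$, such that
\begin{equation}\label{eq-packet}
\psi(\sigma,x)=\exp\Big\{\frac{\im}{h}\Big(\xi\cdot x-\frac{\sigma d_j|\xi|^2}{2}\Big)\Big\}\sum_{l=0}^Nh^l\beta_l(\sigma,x)
\end{equation}
satisfies, for every $k$ and uniformly in $|\sigma|\leq1$,
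\begin{equation}\label{eq-residual}
\Big\|\partial_\sigma\psi-\frac{\im h}{2}L\psi\Big\|_{H^k(\R^n)}=O(h^{N-k})\qquad(h\to0).
\end{equation}
The leading amplitude is $\beta_0=\theta e_j$, where $e_j$ is the $j$-th unit vector and $\theta(\sigma,x)$ is $\beta(x-\sigma v)$ times a positive smooth factor. This factor is $1$ if $b=0$.
\end{lem}

\begin{proof}
Let $\mathcal T=\partial_\sigma+D\,\xi\cdot\nabla+b\cdot\xi/2$, and put $\beta_{-1}=\beta_{-2}=0$. Inserting (\ref{eq-packet}) into $\partial_\sigma\psi=(\im h/2)L\psi$, the terms of order $h^l$ give
\[
\frac{\im|\xi|^2}{2}(D-d_j)\beta_{l+1}+\mathcal T\beta_l=\frac{\im}{2}L\beta_{l-1}.
\]
Let $\Pi$ be the orthogonal projection onto $\ker(D-d_j)$; it commutes with $\mathcal T$. The $\Pi$ component of this equation is a transport equation for $\Pi\beta_l$ with velocity $v$. We solve it with datum $\beta e_j$ at $\sigma=0$ if $l=0$, and with datum zero otherwise. The other component determines $(I-\Pi)\beta_{l+1}$ algebraically. Both operations preserve the stated support. The remaining terms are $h^N$ times the exponential times a smooth amplitude, which gives (\ref{eq-residual}).
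\end{proof}

We call $\psi$ a \emph{packet} for $L$, with frequency $\xi$ and velocity $v$. We always take $\beta(x)=\beta^\circ((x-x_0)/\rho)$, where $\beta^\circ\geq0$ is a fixed bump function supported in the unit ball with $\beta^\circ(0)>0$. We call $x_0$ the center and $\rho$ the width.

\subsection{Interaction of three packets}

Let $\cO\subset\Omega$ be open. We say that velocities $(v_0,v_1,v_2)$ are \emph{admissible at $x_0$} if
\begin{equation}\label{eq-adm}
x_0+\sigma v_0\in\cO\ \text{ for }|\sigma|\leq1,\qquad x_0+v_1\notin\overline\cO,\qquad x_0-v_2\notin\overline\cO .
\end{equation}
Thus the first ray has left $\cO$ at $\sigma=1$, the second has not yet entered at $\sigma=-1$, and the ray with velocity $v_0$ stays inside. These are open conditions.

\begin{lem}\label{lem-three}
Let $L$ and $\tilde L$ have the form (\ref{eq-L}), where the coefficients of $\tilde L$ need only be smooth in $\cO$. Let $Q$ be a bilinear map from pairs of smooth states to distributions on $\cO$ with the following properties.
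\begin{enumerate}
\item[(H1)] For each compact subset of $\cO$ there are $k$ and $C$ such that
\[
|\langle Q(\psi_1,\psi_2),\psi_0\rangle|\leq C\|\psi_0\|_{H^k}\|\psi_1\|_{H^k}\|\psi_2\|_{H^k}
\]
for all test functions $\psi_0$ supported in that subset.
\item[(H2)] $Q(\psi_1,\psi_2)=0$ if $\psi_1$ or $\psi_2$ vanishes on $\cO$. (This is automatic when $\cO=\Omega$.)
\end{enumerate}
Define
\[
\Gamma(\psi_1,\psi_2)=Q(L\psi_1,\psi_2)+Q(\psi_1,L\psi_2)-\tilde LQ(\psi_1,\psi_2).
\]
Let $\psi_1,\psi_2$ be packets for $L$ and $\psi_0$ a packet for $\tilde L^*$, with common center $x_0$, common width $\rho$, and velocities admissible at $x_0$. If $\rho$ is small and $N$ is large, then
\begin{equation}\label{eq-three}
\int_{-1}^1\langle\Gamma(\psi_1,\psi_2),\psi_0\rangle\,d\sigma=O(h^2).
\end{equation}
For fixed $\rho$, the estimate is uniform under small changes of the center and the frequencies.
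\end{lem}

\begin{proof}
For small $\rho$, the packet $\psi_0(\sigma)$ is supported in a fixed compact subset of $\cO$ for $|\sigma|\leq1$, while $\psi_1(1)$ and $\psi_2(-1)$ vanish on $\cO$. By (H2), the function
\[
q(\sigma)=\langle Q(\psi_1(\sigma),\psi_2(\sigma)),\psi_0(\sigma)\rangle
\]
vanishes at $\sigma=\pm1$. Each packet is $O(h^{-k})$ in $H^k$. Hence (\ref{eq-residual}) and (H1) give
\[
q'(\sigma)=\frac{\im h}{2}\langle\Gamma(\psi_1,\psi_2),\psi_0\rangle+O(h^{N-3k}).
\]
Integrate over $[-1,1]$ and take $N\geq3k+3$.
\end{proof}

The lemma carries information when the oscillations cancel. Suppose that $\psi_l$ has frequency $\xi_l$ and component index $j_l$. We call the triple \emph{resonant} if
\begin{equation}\label{eq-res}
\xi_0=\xi_1+\xi_2,\qquad d_{j_0}|\xi_0|^2=d_{j_1}|\xi_1|^2+d_{j_2}|\xi_2|^2 .
\end{equation}
In the scalar case the second condition means $\xi_1\cdot\xi_2=0$.

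For a resonant triple, the exponentials cancel in any product of $\psi_1$, $\psi_2$ and $\bar\psi_0$. The product $\Theta=\theta_0\theta_1\theta_2$ of the leading amplitudes is nonnegative, and it is positive at $(\sigma,x)=(0,x_0)$. Since (\ref{eq-adm}) forces $v_1\neq v_0$, its support lies within distance $C\rho$ of that point. Therefore, for a continuous function $c$,
\begin{equation}\label{eq-loc}
\iint c(x)\Theta(\sigma,x)\,dx\,d\sigma=0\ \text{ for all small }\rho\quad\Longrightarrow\quad c(x_0)=0 .
\end{equation}

\subsection{Existence of admissible resonances}

Suppose that near a point $\bar x$ the set $\cO$ lies on one side of a smooth hypersurface $\partial\cO$, with outward unit normal $\nu$ at $\bar x$. Since $n\geq2$, there is a unit tangent vector $\tau$. Fix real numbers $\alpha_0,\alpha_1,\alpha_2$ and $\gamma_1,\gamma_2>1$. For small $\delta>0$, the velocities
\begin{equation}\label{eq-config}
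v_0=\delta\alpha_0\tau,\qquad v_1=\delta(\alpha_1\tau+\gamma_1\nu),\qquad v_2=\delta(\alpha_2\tau-\gamma_2\nu)
\end{equation}
are admissible at $x_0=\bar x-\delta\nu$. Indeed, $(\cO-\bar x)/\delta$ converges locally to the half-space $\{y\cdot\nu<0\}$. In these coordinates, the points in (\ref{eq-adm}) have normal components $-1$, $\gamma_1-1$ and $\gamma_2-1$.

In the scalar case, let $W(\cO)$ be the set of points at which $(\xi_1+\xi_2,\xi_1,\xi_2)$ is admissible for some orthogonal pair $\xi_1,\xi_2$. This set is open. The choice
\begin{equation}\label{eq-scalar}
\xi_1=2\delta(\tau+\nu),\qquad \xi_2=2\delta(\tau-\nu)
\end{equation}
shows that it contains $\bar x-\delta\nu$ for all small $\delta$. By compactness of $\partial\Omega$, the set $W(\Omega)$ contains a collar $\{x\in\Omega:\mathrm{dist}(x,\partial\Omega)<\delta_\Omega\}$.

As a first consequence, (\ref{eq-model}) has no distributional solution with the required support. Such a solution would give $\Gamma(\psi_1,\psi_2)=2\psi_1\psi_2$, and the integral in (\ref{eq-three}) would tend to $2\iint\Theta>0$. Truncating the Volterra series, or allowing a finite loss of derivatives, therefore does not remove the obstruction.

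\section{Characterization of feedback linearizable plants}\label{sec-lin}

We can now state the main result.

\begin{thm}\label{th-lin}
Let $n\geq2$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The plant (\ref{eq-plant}) is feedback linearizable.
\item[(ii)] Near the origin,
\begin{equation}\label{eq-form}
F(z,p,r)=\mathrm{tr}(Ar)+\kappa(z)\,p^{\top}\!Ap+b\cdot p+c(z),
\end{equation}
where $\kappa$ and $c$ are smooth, $b$ is a constant vector, and $c'+\kappa c$ is constant.
\item[(iii)] There is a smooth function $\varphi$, with $\varphi(0)=0$ and $\varphi'(0)=1$, such that the substitution $w=\varphi(u)$ turns the PDE in (\ref{eq-plant}), near the origin, into a linear equation with constant coefficients.
\end{enumerate}
\end{thm}

Condition (ii) does not depend on $\Omega$ or on $s$. It shows that $u_t=\Delta u+f(u)$ is linearizable only if $f$ is linear near $0$, which excludes the Fisher--KPP and Allen--Cahn equations. It also excludes the Burgers equation $u_t=\Delta u+u\,\partial_1u$, the equation $u_t=\mathrm{div}(k(u)\nabla u)$ unless $k$ is constant near $0$, and the mean curvature flow of graphs. On the other hand,
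\[
u_t=\Delta u+|\nabla u|^2+\lambda(1-\e^{-u})
\]
passes the test, with $\varphi(u)=\e^u-1$. On a ball it can be stabilized by composing $\varphi$ with the linear design of~\cite{nball}.

\subsection{Proof of Theorem~\ref{th-lin}}

Assume (ii), let $\lambda=c'+\kappa c$, and solve $\varphi''=\kappa\varphi'$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Then $(\varphi'c)'=\lambda\varphi'$ and $c(0)=0$, so $\varphi'c=\lambda\varphi$. For $w=\varphi(u)$ we obtain
\[
\varphi'(u)\FF(u)=\mathrm{tr}(A\nabla^2w)+b\cdot\nabla w+\lambda w,
\]
which is (iii). If (iii) holds, take $E=H^s(\Omega)$, $T(u)=\varphi(u)$, and let $\cB$ be the graph of the linear operator in $E\times E$. This gives (i).

It remains to show that (i) implies (ii). We treat in turn the diffusion, the gradient terms, and the lower-order terms.

\subsubsection{The diffusion cannot depend on the state}

The next lemma says that an approximate intertwining operator close to the identity preserves the speed at which packets cross the boundary.

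\begin{lem}\label{lem-speed}
Let $L_1,L_2$ be scalar second-order operators with real coefficients in $C^\infty(\overline\Omega)$ and principal parts $\mathrm{tr}(A_j(x)\nabla^2)$, with $A_j$ symmetric. Let $S$ and $M$ be bounded on $H^s(\Omega)$, with $\|S-I\|\leq1/2$ and $L_2S-SL_1=M$ on smooth states. Let $\bar x\in\partial\Omega$ have outward normal $\nu$. If $\nu\cdot A_1(\bar x)\xi>0$, then
\[
\nu\cdot A_2(\bar x)\xi\geq\nu\cdot A_1(\bar x)\xi .
\]
\end{lem}

\begin{proof}
Write $A_j=A_j(\bar x)$ and $c_j=\nu\cdot A_j\xi$. Suppose that $c_1>0$ and $c_2<c_1$. Choose $\sigma_*>0$ with $\sigma_*c_2<1<\sigma_*c_1$. Let $\beta\neq0$ be a bump function with small support around $0$, let $h=\delta^{3/2}$, and define for $0\leq\sigma\leq\sigma_*$
\[
\psi_j(\sigma,x)=\exp\Big\{\frac{\im}{h}\Big(\xi\cdot x-\frac{\delta\sigma\,\xi^\top\!A_j\xi}{2}\Big)\Big\}\,\beta\Big(\frac{x-\bar x}{\delta}+\nu-\sigma A_j\xi\Big).
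\]
If the support of $\beta$ and $\delta$ are small enough, then $\psi_2(\sigma)$ is compactly supported in $\Omega$ for all these $\sigma$, and $\psi_1(\sigma_*)$ vanishes on $\Omega$.

For $\tilde\beta$ in a bounded subset of $C_c^\infty(\R^n)$, Plancherel's theorem and $h/\delta\to0$ give
\begin{equation}\label{eq-norms}
\Big\|\e^{\im\xi\cdot x/h}\tilde\beta\Big(\frac{x-\bar x}{\delta}\Big)\Big\|_{H^{\pm s}(\R^n)}=\Big(\frac{|\xi|}{h}\Big)^{\pm s}\delta^{n/2}\big(\|\tilde\beta\|_{L^2}+o(1)\big).
\end{equation}
Consider the residuals
\[
\partial_\sigma\psi_1-\frac{\im h\delta}{2}L_1\psi_1,\qquad \partial_\sigma\psi_2-\frac{\im h\delta}{2}L_2^*\psi_2 .
\]
Each has the form appearing in (\ref{eq-norms}), multiplied by $\delta^{1/2}$. Indeed, the second derivatives of $\beta$ contribute $h/\delta$, freezing the principal coefficients at $\bar x$ contributes $\delta^2/h$, and the lower-order terms contribute $\delta$.

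Let $q(\sigma)=\langle S\psi_1,\psi_2\rangle$. Estimating the first argument in $H^s(\Omega)$ and the second in $H^{-s}(\R^n)$, we get
\[
q'(\sigma)=-\frac{\im h\delta}{2}\langle M\psi_1,\psi_2\rangle+O(\delta^{n+1/2})=O(\delta^{n+1/2}).
\]
Since $q(\sigma_*)=0$, it follows that $q(0)=o(\delta^n)$. But $\psi_1(0)=\psi_2(0)$, so (\ref{eq-norms}) and $\|S-I\|\leq1/2$ give $|q(0)|\geq(\frac12-o(1))\delta^n\|\beta\|_{L^2}^2$. This is a contradiction.
\end{proof}

Let $\nu$ be any unit vector. It is the outward normal at a point $\bar x\in\partial\Omega$ where $\nu\cdot x$ is maximal. Given a small $(z,p,r)$, let $u$ be the quadratic polynomial with this 2-jet at $\bar x$. It is small in $H^s(\Omega)$, uniformly in $\bar x$.

By Lemma~\ref{lem-var}(a) and the continuity of $T'$, Lemma~\ref{lem-speed} applies to both $(L_0,L_u)$ and $(L_u,L_0)$. The two inequalities give $\nu\cdot F_r(z,p,r)\xi=\nu\cdot A\xi$ on the half-space $\nu\cdot A\xi>0$, hence for all $\xi$. As $\nu$ is arbitrary, $F_r\equiv A$ near the origin. After a linear change of the variable $x$, we may assume that
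\[
\FF(u)=\Delta u+f(u,\nabla u).
\]

\subsubsection{The gradient terms satisfy a null condition}

Fix $x_0\in W(\Omega)$. Every small $(z,p)$ is the 1-jet at $x_0$ of a small smooth steady state. To see this, write $p=|p|e$ with $|e|=1$ and take $u(x)=y(e\cdot(x-x_0))$, where
\[
y''+f(y,y'e)=0,\qquad y(0)=z,\quad y'(0)=|p|.
\]
The operator $L_u$ has the form (\ref{eq-L}). By Lemma~\ref{lem-var}(b), Lemma~\ref{lem-three} applies with $\cO=\Omega$, $L=\tilde L=L_u$ and
\begin{equation}\label{eq-gamma}
\Gamma(\psi_1,\psi_2)=\nabla\psi_1^\top f_{pp}\nabla\psi_2+f_{zp}\cdot\nabla(\psi_1\psi_2)+f_{zz}\psi_1\psi_2 .
\end{equation}
Here the derivatives of $f$ are evaluated at $(u(x),\nabla u(x))$.

For an admissible orthogonal pair, the integral in (\ref{eq-three}) equals
\[
-h^{-2}\iint\xi_1^\top f_{pp}\,\xi_2\,\Theta\,dx\,d\sigma+O(h^{-1}).
\]
By (\ref{eq-loc}), $\xi_1^\top f_{pp}(z,p)\xi_2=0$. Admissibility is an open condition, so this holds for $\xi_1$ in an open subset of $\R^n$ and $\xi_2$ in a nonempty open subset of $\xi_1^\perp$. Every such $\xi_1$ is then an eigenvector of $f_{pp}(z,p)$. Hence $f_{pp}=2\kappa(z,p)I$ for some smooth function $\kappa$.

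Given an index $k$, choose $i\neq k$. Then $2\partial_{p_k}\kappa=\partial_{p_i}(f_{p_ip_k})=0$. Thus $\kappa$ depends only on $z$, and
\[
f(z,p)=\kappa(z)|p|^2+b(z)\cdot p+c(z).
\]

\subsubsection{The remaining terms are linear}

Solve $\varphi''=\kappa\varphi'$ as before. In the variable $w=\varphi(u)$, the plant becomes
\[
w_t=\Delta w+\tilde b(w)\cdot\nabla w+\tilde c(w),\qquad \tilde b\circ\varphi=b,\quad \tilde c\circ\varphi=\varphi'c .
\]
It is feedback linearizable through $w\mapsto T(\varphi^{-1}(w))$, so the previous argument applies to it. The first term of (\ref{eq-gamma}) is now absent, and the integral in (\ref{eq-three}) equals
\[
\im h^{-1}\iint\tilde b'(w)\cdot\xi_0\,\Theta\,dx\,d\sigma+O(1).
\]
Hence $\tilde b'(z)\cdot\xi_0=0$ for all small $z$. Rotating and dilating the pair $(\xi_1,\xi_2)$ slightly moves $\xi_0$ over an open set, so $\tilde b$ is constant.

Only the last term of (\ref{eq-gamma}) is left, and (\ref{eq-three}) and (\ref{eq-loc}) give $\tilde c''(z)=0$ for all small $z$. Since $\tilde c'\circ\varphi=c'+\kappa c$, this proves (ii). \qed

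\section{Rigidity of backstepping transformations}\label{sec-rigid}

One might hope to avoid Theorem~\ref{th-lin} by keeping the nonlinearity in the target and only adding damping. We show that this also fails, now for spatially-varying reactions. Consider the plant and the target
\begin{equation}\label{eq-fg}
u_t=\Delta u+f(x,u),\qquad w_t=\Delta w+g(x,w).
\end{equation}
The functions $f(x,z)$ and $g(x,z)$ are smooth on $\R^n\times I$, where $I$ is an open interval containing $0$. They are real analytic in $z$ and vanish at $z=0$.

By a \emph{backstepping transformation} we mean a $C^2$ map $T$ from a neighborhood of $0$ in $H^s(\Omega)$, for some $s>n/2$, into $C(\overline\Omega)$, with $T(0)=0$, such that for every smooth $u$ in that neighborhood:
\begin{enumerate}
\item[(B1)] $T'(u)\big(\Delta u+f(x,u)\big)=\Delta T(u)+g(x,T(u))$ in the sense of distributions;
\item[(B2)] $T'(u)-I$ extends to a bounded operator from $L^2(\Omega)$ to $H^1(\Omega)$.
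\end{enumerate}
Condition (B1) is what the kernel equations express. Condition (B2) says that the integral part of the transformation gains one derivative. It holds for the kernels of~\cite{nball}, by Hardy's inequality applied to each harmonic. We do not assume that $T$ is invertible.

We call $T$ \emph{Volterra} if there is a smooth function $\omega$ on $\Omega$, with $\nabla\omega\neq0$ on a dense set, such that on each sublevel set $\{\omega<c\}$ the function $T(u)$ depends only on the restriction of $u$ to that set. The designs on balls correspond to $\omega=|x|^2$.

\begin{thm}\label{th-rigid}
Let $n\geq2$, let $T$ be a backstepping transformation for (\ref{eq-fg}), and let $x\in\Omega$ be a point at which $f(x,\cdot)$ is not linear. If $T$ is Volterra, or if $\mathrm{dist}(x,\partial\Omega)<\delta_\Omega$, then
\[
g(x,\cdot)=f(x,\cdot).
\]
In particular, if $f$ and $g$ do not depend on $x$ and $f$ is not linear, then $g=f$, whether or not $T$ is Volterra.
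\end{thm}

For example, \cite{radial} maps $u_t=\Delta u+\lambda(|x|)u$ on a ball to $w_t=\Delta w-cw$ when $\lambda$ is even and analytic. Now add the term $-u^3$ to the plant. By Theorem~\ref{th-rigid}, the only target of the form (\ref{eq-fg}) that a Volterra backstepping transformation can reach is the plant itself.

\subsection{Proof of Theorem~\ref{th-rigid}}

Let $\cO\subset\Omega$ be an open set such that $T(u)|_\cO$ depends only on $u|_\cO$. The choice $\cO=\Omega$ is always allowed. Let $u$ be a small smooth steady state of the plant. By (B1), $w=T(u)$ is a steady state of the target, so it is smooth in $\Omega$ by elliptic regularity. Put
\[
V=f_z(x,u),\quad a=f_{zz}(x,u),\quad \tilde V=g_z(x,w),\quad \tilde a=g_{zz}(x,w).
\]
We first show that $\tilde a=a$ on $W(\cO)$. We then show that $\tilde V=V$ at the points of $W(\cO)$ where $a\neq0$. Finally we let the steady state vary.

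\subsubsection{Invariance of the second derivative}

Write $L=\Delta+V$, $\tilde L=\Delta+\tilde V$, $T'(u)=I+K$ and $Q=T''(u)$. Expand (B1) at $u+\varepsilon\psi$. The terms of order $\varepsilon$ give $(I+K)L=\tilde L(I+K)$, that is,
\begin{equation}\label{eq-first}
\Delta K-K\Delta=V-\tilde V+KV-\tilde VK .
\end{equation}
The terms of order $\varepsilon^2$, after polarization, show that the map $\Gamma$ of Lemma~\ref{lem-three} is
\begin{align}
\Gamma(\psi_1,\psi_2)={}&(\tilde a-a)\psi_1\psi_2+\big[\tilde a\psi_2K\psi_1+\tilde a\psi_1K\psi_2-K(a\psi_1\psi_2)\big]\nonumber\\
&+\tilde a(K\psi_1)(K\psi_2).\label{eq-gamma2}
\end{align}
Property (H1) is clear, and (H2) follows from the choice of $\cO$.

For an amplitude $\beta\in L^2(\Omega)$, define
\[
k_h[\beta](x,\xi)=h^{-1}\e^{-\im\xi\cdot x/h}\,K\big(\beta\,\e^{\im\xi\cdot(\cdot)/h}\big)(x).
\]
Pair this with a test function and integrate by parts once, using $\e^{-\im\xi\cdot x/h}=\im h|\xi|^{-2}\,\xi\cdot\nabla\e^{-\im\xi\cdot x/h}$. By (B2),
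\begin{equation}\label{eq-kbound}
\|k_h[\beta](\cdot,\xi)\|_{H^{-1}(\Omega)}\leq C|\xi|^{-1}\|\beta\|_{L^2}.
\end{equation}

Take an admissible resonant triple of packets centered at $x_0\in W(\cO)$. Their leading amplitudes are $\theta_j=\beta(x-\sigma\xi_j)$. By (\ref{eq-kbound}), the bracket in (\ref{eq-gamma2}), paired with $\psi_0$, equals $hJ_h+O(h^2)$, where
\begin{align}
J_h=\int\Big(&\tilde a\theta_2\theta_0\,k_h[\theta_1](x,\xi_1)+\tilde a\theta_1\theta_0\,k_h[\theta_2](x,\xi_2)\nonumber\\
&-\theta_0\,k_h[a\theta_1\theta_2](x,\xi_0)\Big)dx=O(1).\label{eq-J}
\end{align}
The same integration by parts bounds the last term of (\ref{eq-gamma2}), paired with $\psi_0$, by
\[
Ch\big(\|K\psi_1\|_{H^1}\|K\psi_2\|_{L^2}+\|K\psi_1\|_{L^2}\|K\psi_2\|_{H^1}\big).
\]
This is $o(h)$, because $K$ is compact on $L^2(\Omega)$ and the packets tend weakly to zero. So (\ref{eq-three}) gives $\iint(\tilde a-a)\Theta=0$. By (\ref{eq-loc}), $\tilde a=a$ on $W(\cO)$.

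For small $\rho$, the first term of (\ref{eq-gamma2}) therefore contributes nothing. Dividing (\ref{eq-three}) by $h$, we obtain
\begin{equation}\label{eq-Jzero}
\int_{-1}^1J_h\,d\sigma\longrightarrow0\qquad(h\to0).
\end{equation}

\subsubsection{A symbol for the integral operator}

We have not assumed that $K$ is a pseudodifferential operator. Nevertheless, after averaging in the frequency, it acts on packets as a multiplication. Fix $x_0\in W(\cO)$ with $a(x_0)\neq0$. Let $B$ be an open ball around $x_0$, with closure in $W(\cO)$, on which $a\neq0$.

\begin{lem}\label{lem-symbol}
There are a sequence $h\to0$ and a function $k$, with $|\xi|k\in L^\infty(\R^n_\xi;H^{-1}(\Omega))$, that have the following properties.
\begin{enumerate}
\item[(a)] Let $\vartheta\mapsto\xi(\vartheta)$ be a submersion from a manifold with a smooth measure into $\R^n\setminus\{0\}$. Let $\beta(\vartheta,x)$ and $\beta'(\vartheta,x)$ be smooth and compactly supported, with $x\in B$ for $\beta$ and $x\in\Omega$ for $\beta'$. Then
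\[
\iint k_h[\beta(\vartheta,\cdot)](x,\xi(\vartheta))\,\beta'\,dx\,d\vartheta\longrightarrow\iint k(x,\xi(\vartheta))\,\beta\beta'\,dx\,d\vartheta .
\]
\item[(b)] For almost every $\xi$, we have $2\im\,\xi\cdot\nabla_xk=V-\tilde V$ in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $B$. By (\ref{eq-kbound}), $|\xi|k_h[\chi]$ converges weak-$*$ along a sequence in $L^\infty(\R^n;H^{-1}(\Omega))$. Call the limit $|\xi|k$. Writing $\beta=\chi\int\hat\beta(\vartheta,\eta)\e^{\im\eta\cdot x}d\eta$, we have
\[
k_h[\beta](x,\xi)=\int\hat\beta(\vartheta,\eta)\,\e^{\im\eta\cdot x}\,k_h[\chi](x,\xi+h\eta)\,d\eta .
\]
By a partition of unity, we may take $\xi$ as part of the coordinates on the manifold. For fixed $\eta$, replace $\xi$ by $\xi-h\eta$. The resulting test functions converge strongly as $h\to0$, so the integral converges to the one with $k(x,\xi)$ in place of $k_h[\chi](x,\xi+h\eta)$. Dominated convergence in $\eta$ applies, by (\ref{eq-kbound}), the local integrability of $|\xi|^{-1}$ and the rapid decay of $\hat\beta$. This proves (a).

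For (b), apply (\ref{eq-first}) to $\beta\e^{\im\xi\cdot x/h}$ with $\beta\in C_c^\infty(B)$, and multiply by $\e^{-\im\xi\cdot x/h}$. The terms containing $|\xi|^2$ cancel, leaving
\[
2\im\big(\xi\cdot\nabla k_h[\beta]-k_h[\xi\cdot\nabla\beta]\big)=(V-\tilde V)\beta+h\big(k_h[L\beta]-\tilde Lk_h[\beta]\big).
\]
Pass to the limit in the sense of distributions in $(x,\xi)$, using (a) and (\ref{eq-kbound}). The result is $2\im\beta\,\xi\cdot\nabla k=(V-\tilde V)\beta$.
\end{proof}

\subsubsection{Invariance of the first derivative}

Let $\cR$ be the manifold of pairs $(\xi_1,\xi_2)$ of nonzero orthogonal vectors. The three maps $\xi_1$, $\xi_2$ and $\xi_0=\xi_1+\xi_2$ are submersions from $\cR$ to $\R^n\setminus\{0\}$, because they commute with rotations and dilations. Let $\cR_0\subset\cR$ be a small neighborhood of a pair that is admissible at $x_0$.

Use packets with a center $x_1$ close to $x_0$, a small width $\rho$, and frequencies in $\cR_0$. Since $\xi_0,\xi_1,\xi_2$ are distinct, each term of (\ref{eq-J}) vanishes unless $|\sigma|\leq C\rho$. For such $\sigma$, all three amplitudes are supported in $B$.

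Integrate (\ref{eq-Jzero}) against a test function on $\cR_0$, and apply Lemma~\ref{lem-symbol}(a) with $\vartheta=(\sigma,\xi_1,\xi_2)$. For almost every pair in $\cR_0$ we get
\begin{equation}\label{eq-Z}
\iint aZ\,\Theta\,dx\,d\sigma=0,\qquad Z=k(\cdot,\xi_1)+k(\cdot,\xi_2)-k(\cdot,\xi_0).
\end{equation}
Here $\int\Theta\,d\sigma=\rho\,\Theta^\circ((x-x_1)/\rho)$, where
\[
\Theta^\circ(y)=\int\prod_{j=0}^2\beta^\circ(y-\sigma\xi_j)\,d\sigma
\]
is a nonnegative, nonzero test function. So (\ref{eq-Z}) says that a mollification of $aZ$ vanishes at $x_1$. Take a countable dense set of centers and a sequence $\rho\to0$. It follows that, for almost every pair in $\cR_0$, $Z=0$ on a fixed neighborhood of $x_0$.

Put $\mu=(V-\tilde V)/(2\im)$. Apply $\xi_0\cdot\nabla$ to $Z=0$ and use Lemma~\ref{lem-symbol}(b) three times:
\[
\mu+\xi_2\cdot\nabla k(\cdot,\xi_1)+\xi_1\cdot\nabla k(\cdot,\xi_2)=0 .
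\]
Write $\xi_j=\alpha_je_j$ with $\alpha_j>0$ and $e_1,e_2$ orthonormal. By Fubini's theorem we can fix $(e_1,e_2)$ so that, for almost every $(\alpha_1,\alpha_2)$ in a rectangle,
\[
\frac{\mu}{\alpha_1\alpha_2}=-\frac{e_2\cdot\nabla k(\cdot,\alpha_1e_1)}{\alpha_1}-\frac{e_1\cdot\nabla k(\cdot,\alpha_2e_2)}{\alpha_2}.
\]
The right-hand side is a function of $\alpha_1$ plus a function of $\alpha_2$. The function $1/(\alpha_1\alpha_2)$ is not of this form. Hence $\mu=0$ near $x_0$, and $\tilde V(x_0)=V(x_0)$.

\subsubsection{Variation of the steady state}

We use unique continuation~\cite{aronszajn}: a solution of $\Delta\zeta+V\zeta=0$ on a connected open set, with $V$ bounded, vanishes identically if it vanishes on a nonempty open subset.

Choose a ball containing $\overline\Omega$ on which $0$ is not a Dirichlet eigenvalue of $\Delta+f_z(x,0)$. This is possible because each eigenvalue is strictly monotone in the radius. The implicit function theorem gives a smooth curve $u_\varepsilon$ of steady states on that ball, with boundary value $\varepsilon$ and $u_0=0$. They are smooth on $\overline\Omega$. The function $\zeta=\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}$ solves the linearized equation with boundary value $1$, so it is nonzero on a dense set. Let $w_\varepsilon=T(u_\varepsilon)$.

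Take $x\in W(\cO)$ such that $\zeta(x)\neq0$ and $f(x,\cdot)$ is not linear. By analyticity, $f_{zz}(x,u_\varepsilon(x))\neq0$ for small $\varepsilon\neq0$. For these $\varepsilon$ we have proved that
\[
g_z(x,w_\varepsilon(x))=f_z(x,u_\varepsilon(x)),\qquad g_{zz}(x,w_\varepsilon(x))=f_{zz}(x,u_\varepsilon(x))\neq0 .
\]
Differentiating the first identity and using the second gives $\partial_\varepsilon w_\varepsilon(x)=\partial_\varepsilon u_\varepsilon(x)$. Hence $w_\varepsilon(x)=u_\varepsilon(x)$, and so $g_z(x,\cdot)=f_z(x,\cdot)$ near $0$. By analyticity, $g(x,\cdot)=f(x,\cdot)$.

The set of points where $f(x,\cdot)$ is linear or equal to $g(x,\cdot)$ is closed. We have shown that it contains a dense subset of $W(\cO)$, so it contains the closure of $W(\cO)$. For $\cO=\Omega$, this includes the collar.

If $T$ is Volterra and $\nabla\omega(\bar x)\neq0$, take $\cO=\{\omega<\omega(\bar x)\}$. By (\ref{eq-scalar}), $\bar x$ lies in the closure of $W(\cO)$. Such points $\bar x$ are dense in $\Omega$, which finishes the proof. \qed

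\section{Coupled systems and the Navier--Stokes equations}\label{sec-systems}

Definition~\ref{def-lin} and Lemma~\ref{lem-var} apply without change to the system
\begin{equation}\label{eq-system}
u_t=D\Delta u+f(u),\qquad u(t,x)\in\R^m,
\end{equation}
with $D$ as in (\ref{eq-L}), $f$ smooth, $f(0)=0$, and all components actuated on $\partial\Omega$.

For the Navier--Stokes equations with the boundary velocity as input, the state space is the space $\mathcal V$ of divergence-free fields in $H^s(\Omega;\R^n)$. The condition $v=\FF(u)$ in (\ref{eq-def}), now for $u,v\in\mathcal V$, is replaced by
\begin{equation}\label{eq-NS}
v-\Delta u+(u\cdot\nabla)u\ \text{ is a gradient}.
\end{equation}

\begin{thm}\label{th-systems}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] If (\ref{eq-system}) is feedback linearizable, then $\partial_i\partial_jf_k=0$ near $0$ whenever
\[
\frac1{d_k}<\frac1{d_i}+\frac1{d_j}.
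\]
In particular, if $\max d_i<2\min d_i$, then (\ref{eq-system}) is feedback linearizable if and only if $f$ is linear near $0$.
\item[(b)] The Navier--Stokes equations are not feedback linearizable at the rest state.
\end{enumerate}
\end{thm}

The inequality in (a) always holds when $k\in\{i,j\}$. So, whatever the diffusivities, any nonlinear term in which a species takes part in its own reaction is an obstruction.

\begin{proof}
(a) Put $\varrho=1/d_i+1/d_j$. Since $d_k\varrho>1$, there is $\gamma>0$ with $(d_i+d_j)\gamma^2=d_k\varrho^2-\varrho$. At a point $\bar x\in\partial\Omega$, take
\[
\xi_1=R\delta\,(\tau/d_i+\gamma\nu),\qquad \xi_2=R\delta\,(\tau/d_j-\gamma\nu),\qquad \xi_0=R\delta\varrho\,\tau,
\]
with component indices $i$, $j$ and $k$, respectively. This triple satisfies (\ref{eq-res}). For large $R$ its velocities have the form (\ref{eq-config}), so they are admissible at $x_0=\bar x-\delta\nu$ for small $\delta$.

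Solutions of $Dy''+f(y)=0$, viewed as functions of one coordinate, provide small smooth steady states $u$ with any small value at $x_0$. At such a state, $\Gamma=f''(u)(\psi_1,\psi_2)$, and the integral in (\ref{eq-three}) tends to $\iint\partial_i\partial_jf_k(u)\,\Theta$. The claim follows from (\ref{eq-loc}). If $\max d_i<2\min d_i$, the inequality holds for all $i,j,k$.

(b) Suppose that $T$ linearizes the equations, and let $X=T^{-1}$. Let $\psi$ be smooth and divergence-free, and let $\mathbb P$ be the Leray projector. The pair
\[
\big(\varepsilon\psi,\ \varepsilon\Delta\psi-\varepsilon^2\,\mathbb P(\psi\cdot\nabla)\psi\big)
\]
satisfies (\ref{eq-NS}). As in Lemma~\ref{lem-var}, it follows that $(y,\dot y)=(T'(0)\psi,T'(0)\Delta\psi)\in\cB$. Hence $(X(\varepsilon y),\varepsilon X'(\varepsilon y)\dot y)$ satisfies (\ref{eq-NS}).

Put $Q=X''(0)(T'(0)\,\cdot\,,T'(0)\,\cdot\,)$. Taking the terms of order $\varepsilon^2$ and polarizing, we find
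\begin{align}
&\big\langle Q(\Delta\psi_1,\psi_2)+Q(\psi_1,\Delta\psi_2)-\Delta Q(\psi_1,\psi_2),\psi_0\big\rangle\nonumber\\
&\qquad=-\big\langle(\psi_1\cdot\nabla)\psi_2+(\psi_2\cdot\nabla)\psi_1,\psi_0\big\rangle\label{eq-NS2}
\end{align}
for all smooth divergence-free $\psi_0,\psi_1,\psi_2$ with $\psi_0$ compactly supported in $\Omega$.

Let $J=\tau\nu^\top-\nu\tau^\top$. For scalar functions $\phi_l$, the fields $\psi_l=J\nabla\phi_l$ are divergence-free, and $J\nabla$ commutes with $\Delta$. Apply Lemma~\ref{lem-three}, with $L=\tilde L=\Delta$, to the scalar bilinear map $\tilde Q$ defined by
\[
\langle\tilde Q(\phi_1,\phi_2),\phi_0\rangle=\langle Q(J\nabla\phi_1,J\nabla\phi_2),J\nabla\phi_0\rangle .
\]
Perturb (\ref{eq-scalar}) within the plane spanned by $\tau$ and $\nu$, so that the pair remains orthogonal and admissible and $|\xi_1|\neq|\xi_2|$. By (\ref{eq-NS2}), the integral in (\ref{eq-three}) equals
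\[
\pm h^{-4}|\xi_1||\xi_2|\big(|\xi_2|^2-|\xi_1|^2\big)\iint\Theta\,dx\,d\sigma+O(h^{-3}).
\]
This is not $O(h^2)$, which is a contradiction.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

In dimension two and higher, boundary feedback linearizes a scalar parabolic equation of the form (\ref{eq-plant}) only when a pointwise substitution does so without any feedback. Backstepping transformations, which can reshape a linear reaction term, cannot alter a nonlinear one. Both facts come from one geometric configuration: two waves that cross the boundary in opposite directions generate a wave that travels along it. On an interval there is no tangential direction, and this configuration does not occur.

These results concern the equivalence of control systems with a free input, which is the property behind the Volterra designs. They do not prevent stabilization. Nor do they exclude non-Volterra transformations that conjugate a single closed loop, or dynamic controllers that simulate a PDE on a larger domain~\cite{extension}. A multi-dimensional nonlinear design has to use some freedom of this kind.

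Three questions are left open. The first is whether Theorem~\ref{th-rigid} holds, up to affine changes of variables, for arbitrary diffeomorphisms without (B2). The second is whether a non-Volterra transformation can remove a nonlinearity supported far from the boundary. The third concerns the terms of (\ref{eq-system}) with $1/d_k\geq1/d_i+1/d_j$, for which the resonance used here does not exist.

\end{document}
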